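\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\title[A nonlinear elastic wave equation]{A short proof of the determination of all six parameters in a nonlinear elastic wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Uhlmann and Zhai that the displacement-to-traction map of a nonlinear isotropic elastic body determines its density, Lam\'e parameters and third order moduli. The Gaussian beams are needed only to leading order and are never reflected. The last modulus is found from Gronwall's inequality, without inverting a ray transform.
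\end{abstract}
\keywords{nonlinear elasticity, inverse boundary value problem, Gaussian beams, progressing waves}
\maketitle

\section{Introduction}
Consider an isotropic elastic body occupying a smooth bounded domain $\Omega\subset\R^3$. For a displacement $u$, write $U=\nabla u=(\partial_ju_i)$ and $e=\frac12(U+U^T)$. In the model of \cite{dHUW,UZ24} the stress is $S=S^L+Q$, where $S^L=\lambda(\tr e)I+2\mu e$ and
\begin{equation}\label{Q}
\begin{split}
Q(U)={}&\tfrac{\lambda}{2}|U|^2I+\lambda(\tr e)U+\mu U^TU+2\mu Ue\\
&+\sA e^2+\sB\big(2(\tr e)e+|e|^2I\big)+\sC(\tr e)^2I .
\end{split}
\end{equation}
The Lam\'e parameters $\lambda,\mu$, the moduli $\sA,\sB,\sC$ and the density $\rho$ are real functions in $C^\infty(\ol\Omega)$, with
\begin{equation}\label{ell}
\rho>0,\qquad\mu>0,\qquad3\lambda+2\mu>0\qquad\text{on }\ol\Omega .
\end{equation}
The motion is governed by
\begin{equation}\label{ibvp}
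\begin{aligned}
&\rho\,\partial_t^2u-\nabla\cdot S(x,\nabla u)=0&&\text{in }(0,T)\times\Omega,\\
&u=f&&\text{on }(0,T)\times\partial\Omega,\\
&u=\partial_tu=0&&\text{at }t=0,
\end{aligned}
\end{equation}
for small smooth $f$ vanishing near $t=0$. The displacement-to-traction map is $\Lambda f=S\nu|_{(0,T)\times\partial\Omega}$, with $\nu$ the outer unit normal. Replacing $S$ by $S^L$ gives the linear elastic wave equation, whose boundary map we call $\Lambda^\lin$. Its two wavespeeds and their metrics are
\[
c_P=\sqrt{(\lambda+2\mu)/\rho}\;>\;c_S=\sqrt{\mu/\rho},\qquad g_\bullet=c_\bullet^{-2}\mathrm{d}x^2,\quad\bullet=P,S .
\]
Let $\diam_\bullet(\Omega)$ be the supremum of the lengths of the $g_\bullet$-geodesics in $\Omega$. We prove the main theorem of \cite{UZ24}.

\begin{theorem}[Uhlmann--Zhai]\label{main}
Take two sets of parameters as above. For each set, suppose that $T>2\max\{\diam_P(\Omega),\diam_S(\Omega)\}$, and that for $\bullet=P,S$ the boundary is strictly convex for $g_\bullet$ and one of the following holds:
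\begin{enumerate}
\item $(\Omega,g_\bullet)$ is simple;
\item $(\Omega,g_\bullet)$ satisfies the foliation condition.
\end{enumerate}
If $\Lambda=\wt\Lambda$, then $(\lambda,\mu,\rho,\sA,\sB,\sC)=(\wt\lambda,\wt\mu,\wt\rho,\wt\sA,\wt\sB,\wt\sC)$ in $\ol\Omega$.
\end{theorem}

Here \emph{simple} means that each pair of points is joined by exactly one geodesic, which varies smoothly with the endpoints. The \emph{foliation condition} asks for a smooth strictly convex function on $(\ol\Omega,g_\bullet)$; see \cite{PSUZ}.

Under these hypotheses $\Lambda^\lin$ is known to determine the wavespeeds \cite{Ra00b,SUV18} and the boundary jets of $\lambda,\mu,\rho$ \cite{Ra00a}. Like \cite{UZ24}, we start from these two facts, and we use no other uniqueness theorem. The density was recovered from $\Lambda^\lin$ by tensor tomography, under extra assumptions in \cite{Ra03,Bh} and under the foliation condition in \cite{Zh}. The recent preprint \cite{DDDZ} recovers $\lambda,\mu,\rho$ with no geometric condition, by boundary control and a uniqueness theorem at fixed frequency.

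Wave interactions became a tool for inverse problems in \cite{KLU}, and were combined with Gaussian beams in \cite{FO22}. For \eqref{ibvp} they were used in \cite{dHUW} to find $\sA$ and $\sB$. The modulus $\sC$ was found in \cite{UZ21}, by inverting the Jacobi-weighted ray transform of \cite{FO20}, with layer stripping in case (2). The proof of Theorem \ref{main} in \cite{UZ24} relies on that step, and on beams of high order which are followed through all their reflections and mode conversions. The preprint \cite{UZ26} removes reflections by a scattering control scheme. For non-trapping wavespeeds and $\lambda+3\mu+\sA+2\sB\neq0$, it determines five of the parameters everywhere, and $\sC$ on the closure of $\{\nabla(\mu^2/\rho)\neq0\}$.

We keep the $S$-$S$-$P$ interaction of \cite{dHUW,UZ24}. From \cite{UZ24} we also take the observation that it reveals $\rho^{-3/2}(\lambda+\mu)$, and the use of minimizing geodesics to isolate one interaction point. The proof is shortened in three places.
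\begin{itemize}
\item The beams live in $\R^3$ and pass through $\partial\Omega$. The standard device of gluing solutions across the boundary shows that they have the same boundary values in both media, so nothing is reflected.
\item An $L^3$ estimate shows that beams with a quadratic phase are accurate enough. One transport identity serves both $P$- and $S$-waves.
\item To find $\sC$, we collide a $P$-beam head on with a sharp $P$-front. This gives a Volterra inequality along one shortest geodesic to the boundary. Probing a pump pulse with a high frequency wave, also in the opposite direction, is an old idea in ultrasonics \cite{CNK,EP}. The front is a classical progressing wave \cite{KK}.
\end{itemize}
Conditions (1) and (2) enter only through the equality of the wavespeeds. So for a strictly convex boundary, the argument also removes the restriction on $\sC$ in \cite{UZ26}.

Section \ref{beams} constructs the beams and Section \ref{fronts} the fronts. Theorem \ref{main} is proved in Section \ref{proof}.

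\section{Gaussian beams}\label{beams}
In this section $\lambda,\mu,\rho$ are smooth on $\R^3$, satisfy \eqref{ell}, and are constant outside a compact set. We put
\[
\cL u=\partial_t^2u-\rho^{-1}\nabla\cdot S^L(\nabla u).
\]
Dot products are complex bilinear, $a\otimes\xi=a\xi^T$ and $U:V=\sum U_{ij}V_{ij}$. A \emph{$\bullet$-ray} is a unit speed geodesic $\gamma:\R\to\R^3$ of $g_\bullet$, whose parameter is regarded as time.

\subsection{The transport equation}
For a phase $\varphi(t,x)$ with $k=\nabla\varphi$, an amplitude $a(t,x)$ and a profile $F$, the chain rule gives
\begin{equation}\label{chain}
\cL\big(aF(\varphi)\big)=F''(\varphi)\,pa+F'(\varphi)\,\cT a+F(\varphi)\,\cL a,
\end{equation}
where, with $Da=2(k\cdot\nabla)a+(\Delta\varphi)a$,
\begin{align*}
pa&=\varphi_t^2a-(c_P^2-c_S^2)(a\cdot k)k-c_S^2(k\cdot k)a,\\
\rho\,\cT a&=\rho(2\varphi_ta_t+\varphi_{tt}a)-(\lambda+\mu)\big[\nabla(a\cdot k)+(\nabla\cdot a)k\big]-\mu Da\\
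&\qquad-\big[(a\cdot k)\nabla\lambda+(k\cdot\nabla\mu)a+(a\cdot\nabla\mu)k\big].
\end{align*}
Where $k\cdot k\neq0$, let $\Pi_P=k\otimes k/(k\cdot k)$ and $\Pi_S=I-\Pi_P$. Fix $\bullet\in\{P,S\}$, write $c=c_\bullet$ and $\Pi=\Pi_\bullet$, and let $c'$ be the other wavespeed. Then
\begin{equation}\label{p}
p=(\varphi_t^2-c^2k\cdot k)\,\Pi+(\varphi_t^2-c'^2k\cdot k)(I-\Pi).
\end{equation}

\begin{lemma}\label{transport}
Let $X=\varphi_t\partial_t-c^2k\cdot\nabla$ and $m=\varphi_{tt}-\nabla\cdot(c^2k)$. If $b(t,x)$ satisfies $\Pi b=b$, then
\[
\Pi\,\cT(\rho^{-1/2}b)=\rho^{-1/2}\,\Pi\,(2X+m)b .
\]
\end{lemma}
\begin{proof}
Put $a=\rho^{-1/2}b$. In the $S$ case $a\cdot k=0$ and $\Pi k=0$. So $\Pi$ annihilates the first bracket in $\rho\cT a$ and sends the second to $(k\cdot\nabla\mu)a$. In the $P$ case $a=\alpha k$ with $\alpha$ scalar, and
\[
k\cdot\big[\nabla(a\cdot k)+(\nabla\cdot a)k\big]=2(k\cdot k)\,k\cdot\nabla\alpha+\alpha\,k\cdot\nabla(k\cdot k)+\alpha(k\cdot k)\Delta\varphi=k\cdot Da .
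\]
So $\Pi$ sends the first bracket to $\Pi Da$, and it sends the second to $(k\cdot\nabla(\lambda+2\mu))a$. In both cases
\[
\Pi\,\cT a=\Pi\big(2X+m-c^2k\cdot\nabla\log\rho\big)a .
\]
The last term cancels against $2X(\rho^{-1/2})=\rho^{-1/2}c^2k\cdot\nabla\log\rho$.
\end{proof}

\subsection{Leading order beams}
Let $\gamma$ be a $\bullet$-ray. Put $t_0=T/2$, $\xi=\dot\gamma/c^2$, $y=x-\gamma(t)$ and
\[
\varphi=\xi(t)\cdot y+\tfrac12M(t)y\cdot y .
\]
Here $M$ solves the Riccati equation of $H=c(x)|\xi|$ along $(\gamma,\xi)$,
\[
\dot M+MH_{\xi\xi}M+MH_{\xi x}+H_{x\xi}M+H_{xx}=0,\qquad M(t_0)=\ii I .
\]
This is the usual Gaussian beam phase \cite{Ral,KKL}: $M(t)$ exists for all $t$, is symmetric with $\Im M(t)>0$, and
\begin{equation}\label{eik}
\varphi_t^2-c^2k\cdot k=O(|y|^3).
\end{equation}
On the ray $\varphi=0$, $\varphi_t=-1$, $k=\xi$ and $X=-\mathrm{d}/\mathrm{d}t$.

Write $\Pi(t),m(t)$ for the values of $\Pi,m$ on the ray. Given $b(t_0)\ne0$ in the range of $\Pi(t_0)$, solve
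\begin{equation}\label{ode}
\dot b=\dot\Pi b+\tfrac12mb .
\end{equation}
The solution never vanishes. Since $\Pi\dot\Pi=\dot\Pi(I-\Pi)$, the vector $d=(I-\Pi)b$ solves $\dot d=(\frac12m-\dot\Pi)d$. Hence $d=0$ and $\Pi(-2\dot b+mb)=0$. Note that \emph{$\varphi$ and $b$ depend on the medium only through $c$}.

Set $a_0(t,x)=\rho(x)^{-1/2}\Pi(t,x)b(t)$. By Lemma \ref{transport}, $\Pi\cT a_0=0$ on the ray. There $p=(1-c'^2/c^2)(I-\Pi)$, so
\[
a_1(t)=-\big[(1-c'^2/c^2)^{-1}\cT a_0\big]_{x=\gamma(t)}
\]
satisfies $pa_1+\cT a_0=O(|y|)$. Also $pa_0=O(|y|^3)$ by \eqref{p} and \eqref{eik}. With a cutoff $\chi$ of small support, equal to $1$ near $0$, define
\[
v_h=\chi(y)\big(-\ii h\,a_0-h^2a_1\big)e^{\ii\varphi/h},\qquad
Z_h=\rho(\gamma(t))^{-1/2}\,b(t)\otimes\xi(t)\,e^{\ii\varphi/h}.
\]
By \eqref{chain},
\[
\cL v_h=\chi(y)\big(\ii h^{-1}pa_0+pa_1+\cT a_0+O(h)\big)e^{\ii\varphi/h},
\]
up to exponentially small terms from the cutoff. Each factor $|y|$ gains $h^{1/2}$ against the Gaussian, and each derivative costs at most $h^{-1}$. Thus for $0\le t\le T$ and $0<h\le1$,
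\begin{equation}\label{pointwise}
|\cL v_h|+h|\nabla_{t,x}\cL v_h|+|\nabla v_h-Z_h|\le Ch^{1/2}e^{-|y|^2/(Ch)} .
\end{equation}
The right side is $O(h^{5/4})$ in $L^2(\R^3)$ and $O(h)$ in $L^3(\R^3)$.

Fix $s\in[0,T]$, and let $u_h$ solve $\cL u_h=0$ in $[0,T]\times\R^3$ with the Cauchy data of $v_h$ at $t=s$. By \eqref{pointwise} and the energy estimates, $\nabla(u_h-v_h)$ is $O(h^{5/4})$ in $L^2$ and $O(h^{1/4})$ in $H^1$, uniformly in $t$. Since $\|\cdot\|_{L^3}^2\le C\|\cdot\|_{L^2}\|\cdot\|_{H^1}$, we obtain
\begin{equation}\label{error}
\sup_t\|\nabla u_h-Z_h\|_{L^2}=O(h^{5/4}),\qquad\sup_t\|\nabla u_h-Z_h\|_{L^3}=O(h^{3/4}).
\end{equation}

\subsection{Beams in two media}
A smooth solution of $\cL u=0$ in $[0,T]\times\ol\Omega$ is called \emph{forward} if it vanishes near $t=0$, and \emph{backward} if it vanishes near $t=T$. Given a second medium, $\wt u$ denotes the forward (respectively backward) solution of $\wt\cL\wt u=0$ that equals $u$ on $[0,T]\times\partial\Omega$.

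\begin{proposition}\label{two}
Suppose that the two media coincide outside $\Omega$, have the same wavespeeds, and satisfy $\Lambda^\lin=\wt\Lambda^\lin$. Let $\gamma,\varphi,b$ be as above, and let $s\in(0,T)$ with $\gamma(s)\notin\ol\Omega$. Then there are forward solutions $u_h$, vanishing for $t\le s$, such that \eqref{error} holds on $[s,T]\times\Omega$ both for $(u_h,Z_h)$ and for $(\wt u_h,\wt Z_h)$, where
\[
\wt Z_h=\wt\rho(\gamma(t))^{-1/2}\,b(t)\otimes\xi(t)\,e^{\ii\varphi/h}.
\]
There are also backward solutions, vanishing for $t\ge s$, with the same estimates on $[0,s]\times\Omega$.
\end{proposition}
\begin{proof}
Choose $\chi$ so that $v_h$ is supported away from $\ol\Omega$ for $t$ near $s$. The beam $\wt v_h$ of the second medium is built from the same $\varphi$ and $b$, so it equals $v_h$ for those $t$. Let $u_h$ be the solution in $\R^3$ constructed above. It vanishes in $\ol\Omega$ for $t$ near $s$. We restrict it to $[s,T]\times\ol\Omega$ and extend it by zero to $t<s$.

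For $t\geq s$, consider the function equal to $\wt u_h$ in $\Omega$ and to the original $u_h$ outside. Its displacement is continuous across $\partial\Omega$, and so is its traction, because $\Lambda^\lin=\wt\Lambda^\lin$. It is therefore a finite energy solution of $\wt\cL u=0$ in $(s,T)\times\R^3$, with the Cauchy data of $\wt v_h$ at $t=s$. Such a solution is unique, so \eqref{error} for the second medium applies to it. Reversing time in this gluing argument gives the backward case.
\end{proof}

\section{Progressing $P$-waves}\label{fronts}
Let $\psi(x)$ be the $g_P$-distance from $x\in\ol\Omega$ to $\partial\Omega$. Fix $x_0\in\Omega$, put $\ell=\psi(x_0)$, and let $\sigma:[0,\ell]\to\ol\Omega$ be a shortest $g_P$-geodesic from $\partial\Omega$ to $x_0$, so that $\psi(\sigma(r))=r$. Let $\eta_\delta(t)=\delta^{-1}\eta(t/\delta)$, where $0\le\eta\in C_c^\infty(0,1)$ has integral $1$.

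\begin{proposition}\label{front}
Let $0<\ell'<\ell$. There are smooth solutions $w_\delta$ of $\cL w_\delta=0$ in $\R\times\ol\Omega$, vanishing for $t<\psi(x)$, such that
\[
\big|(\nabla\cdot w_\delta)(t,\sigma(r))-a(r)\eta_\delta(t-r)\big|\le C\qquad\text{for }0\le r\le\ell',\quad t+r<2\ell' .
\]
The constant $C$ and the continuous function $a$ do not depend on $\delta$, and $a$ has no zeros.
\end{proposition}
\begin{proof}
Fix $\ell''\in(\ell',\ell)$. Since $\sigma$ minimizes beyond $\ell''$, there are boundary normal coordinates $(r,z)\in[0,\ell'')\times\Gamma$ with $\psi=r$, where $\Gamma\subset\partial\Omega$ is a neighborhood of $\sigma(0)$. For $\varphi=t-\psi$ and $\Pi=\Pi_P$ we have
\[
p=(1-c_S^2/c_P^2)(I-\Pi),\qquad X=\partial_t+\partial_r .
\]
We find $a_0,\dots,a_3$, independent of $t$, with $(I-\Pi)a_0=0$ and
\begin{equation}\label{hier}
pa_{j+1}+\cT a_j+\cL a_{j-1}=0,\qquad j=0,1,2,\quad a_{-1}=0 .
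\end{equation}
Suppose that $a_{j-1}$ and $(I-\Pi)a_j$ are known. By Lemma \ref{transport}, the $\Pi$ component of \eqref{hier} is a linear ODE in $r$ for $\Pi a_j$. The other component then gives $(I-\Pi)a_{j+1}$. At $r=0$ prescribe $a_0=\zeta(z)\nabla\psi$ and $\Pi a_1=\Pi a_2=0$, where $\zeta\in C_c^\infty(\Gamma)$ and $\zeta(\sigma(0))=1$. Take $\Pi a_3=0$. Every $a_j$ vanishes for $z\notin\operatorname{supp}\zeta$. The ODE for $a_0$ is homogeneous, so $a(r)=-(a_0\cdot\nabla\psi)(\sigma(r))$ has no zeros.

Let $F_{-1}=\eta_\delta$ and $F_j(t)=\int_{-\infty}^tF_{j-1}$. Choose $\chi\in C_c^\infty([0,\ell''))$ equal to $1$ on $[0,\ell']$, and put
\[
v=\chi(\psi)\sum_{j=0}^3a_jF_j(t-\psi).
\]
Extended by zero, $v$ is smooth on $\R\times\ol\Omega$. It satisfies the asserted estimate, because $F_0,\dots,F_3$ are locally bounded uniformly in $\delta$. By \eqref{chain} and \eqref{hier}, $\cL v=G+G'$, where
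\[
G=\chi(\psi)\big[F_2(t-\psi)(\cT a_3+\cL a_2)+F_3(t-\psi)\cL a_3\big]
\]
and $G'$, which contains the derivatives of $\chi$, is supported in $\{t\ge\psi\ge\ell'\}$. Solve $\cL R=G$ and $\cL R'=G'$ with zero Dirichlet data and $R=R'=0$ for $t\le0$, and set $w_\delta=v-R-R'$.

We use finite speed of propagation in the following form: if $\varpi$ is $1$-Lipschitz for $g_P$ and the source vanishes for $t<\varpi(x)$, then so does the solution. With $\varpi=\psi$ we see that $w_\delta=0$ for $t<\psi$. With $\varpi=2\ell'-\psi$ we see that $R'=0$ for $t+\psi<2\ell'$. Finally, for $t\le2\ell'$ the source $G$ is bounded in $C^2$ uniformly in $\delta$. The energy estimate bounds $\partial_t^2R$ in $H^1(\Omega)$, and elliptic regularity then bounds $R$ in $H^3(\Omega)\subset C^1(\ol\Omega)$.
\end{proof}

\section{Proof of the main theorem}\label{proof}
\subsection{Second order linearization}
The quadratic stress \eqref{Q} is the gradient in $U$ of the cubic form
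\[
\tfrac\lambda2(\tr e)|U|^2+\mu\,e:(U^TU)+\tfrac\sA3\tr e^3+\sB(\tr e)|e|^2+\tfrac\sC3(\tr e)^3 .
\]
Hence $Q(U):V=\frac12\cG(U,U,V)$, where $\cG$ is the symmetric trilinear form
\begin{equation}\label{G}
\begin{split}
\cG(U_1,U_2,U_0)={}&\sum\big[\lambda(\tr e_i)\,U_j:U_k+2\mu\,e_i:(U_j^TU_k)+2\sB(\tr e_i)\,e_j:e_k\big]\\
&+2\sA\tr(e_1e_2e_0)+2\sC\tr e_1\tr e_2\tr e_0 ,
\end{split}
\end{equation}
and the sum runs over the three cyclic permutations $(i,j,k)$ of $(1,2,0)$.

Let $u$ be a real forward solution with boundary value $f$. By the well-posedness theorem of \cite{dHUW}, for each $N$ and small $\epsilon$, problem \eqref{ibvp} with data $\epsilon f$ has a unique solution $u_\epsilon$, of size $O(\epsilon)$ in $H^N((0,T)\times\Omega)$. Let $w$ solve $\rho\cL w=\nabla\cdot Q(\nabla u)$ with zero initial and boundary data. The linear estimates give first $u_\epsilon-\epsilon u=O(\epsilon^2)$ and then $u_\epsilon-\epsilon u-\epsilon^2w=O(\epsilon^3)$, in every Sobolev norm. Therefore
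\[
\Lambda(\epsilon f)=\epsilon\Lambda^\lin f+\epsilon^2\big(S^L(\nabla w)+Q(\nabla u)\big)\nu+O(\epsilon^3).
\]
For a backward solution $u_0$, Green's formula gives
\[
\int_0^T\!\!\int_{\partial\Omega}u_0\cdot\big(S^L(\nabla w)+Q(\nabla u)\big)\nu\dd S\dd t=\int_0^T\!\!\int_\Omega Q(\nabla u):\nabla u_0\dd x\dd t .
\]
So $\Lambda=\wt\Lambda$ implies $\Lambda^\lin=\wt\Lambda^\lin$ and, after polarizing in $u$,
\begin{equation}\label{identity}
\int_0^T\!\!\int_\Omega\cG(\nabla u_1,\nabla u_2,\nabla u_0)\dd x\dd t=\int_0^T\!\!\int_\Omega\wt\cG(\nabla\wt u_1,\nabla\wt u_2,\nabla\wt u_0)\dd x\dd t
\end{equation}
for all forward $u_1,u_2$ and backward $u_0$. By trilinearity these solutions may be complex.

\subsection{Uniqueness of the wavespeeds}
We quote the following results on the linear equation.

\begin{proposition}[\cite{Ra00a,Ra00b,SUV18}]\label{known}
Let two media satisfy the hypotheses of Theorem \ref{main}, and let $\Lambda^\lin=\wt\Lambda^\lin$. Then
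\begin{enumerate}
\item[(a)] $\lambda-\wt\lambda$, $\mu-\wt\mu$ and $\rho-\wt\rho$ vanish to infinite order on $\partial\Omega$;
\item[(b)] $c_P=\wt c_P$ and $c_S=\wt c_S$ in $\ol\Omega$.
\end{enumerate}
\end{proposition}

Part (a) is from \cite{Ra00a}. For (b), $\Lambda^\lin$ gives the lens relation of each metric \cite[Theorem 2]{SUV18}. This determines the speed by \cite{MR} in the simple case and by \cite{SUV16} in the foliated case.

Extend $\lambda,\mu,\rho$ to $\R^3$ as in Section \ref{beams}, and give $\wt\lambda,\wt\mu,\wt\rho$ the same values outside $\Omega$. By (a) the second extension is smooth too, so Proposition \ref{two} applies. From now on we need one geometric fact, which follows from strict convexity and the bound on $T$. A ray that is in $\Omega$ at time $t_0=T/2$ entered $\Omega$ transversally at a time in $(0,t_0)$, and leaves it transversally at a time in $(t_0,T)$.

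\subsection{Construction of $S$-$S$-$P$ waves}
Fix $x_0\in\Omega$. We choose three rays with $\gamma_j(t_0)=x_0$, and write $\theta_j$ for the Euclidean unit vector along $\dot\gamma_j(t_0)$. A shortest geodesic from $x_0$ to $\partial\Omega$ meets the boundary normally. It remains minimizing in $\R^3$ a little longer, since for small $\epsilon$ its point at length $\epsilon$ past the boundary has distance $\epsilon$ from $\ol\Omega$.

Let $\gamma_1$ be an $S$-ray that arrives at $x_0$ along such a geodesic. Pick $s_1\in(0,t_0)$ so that $\gamma_1(s_1)\notin\ol\Omega$ and $\gamma_1$ minimizes on $[s_1-\epsilon,t_0]$ for some $\epsilon>0$. Then
\begin{equation}\label{past}
\text{no other $S$-ray through $(t_0,x_0)$ meets $\gamma_1$ at a time in $[s_1,t_0)$.}
\end{equation}
Let $\gamma_0$ be a $P$-ray that leaves $x_0$ along such a geodesic. Pick $s_0\in(t_0,T)$ so that $\gamma_0(s_0)\notin\ol\Omega$ and $\gamma_0$ minimizes on $[t_0,s_0]$. As $c_S<c_P$, the $g_P$-length of $\gamma_1|_{[t_0,t]}$ is less than $t-t_0$. Hence
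\begin{equation}\label{future}
\gamma_0(s_0)\notin\ol\Omega,\qquad\gamma_0(t)\neq\gamma_1(t)\quad\text{for }t_0<t\le s_0 .
\end{equation}
The quotient $(\gamma_0(t)-\gamma_1(t))/(t-t_0)$ extends continuously in $(t,\theta_0)$ to $t=t_0$, where it is nonzero. So \eqref{future} persists for all $\theta_0$ in a nonempty open set $\Theta\subset\mathbb{S}^2\setminus\{\pm\theta_1\}$.

Given $\theta_0\in\Theta$, put $n=c_S(x_0)/c_P(x_0)\in(0,1)$ and
\[
\kappa_1=\frac{1-n^2}{2(1-n\,\theta_0\cdot\theta_1)}\in(0,1),\qquad\kappa_2=1-\kappa_1,\qquad\kappa_0=1 .
\]
Then $|n\theta_0-\kappa_1\theta_1|=\kappa_2$, so there is a unit vector $\theta_2$ with
\begin{equation}\label{res}
n\theta_0=\kappa_1\theta_1+\kappa_2\theta_2,\qquad\text{that is,}\qquad\xi_0(t_0)=\kappa_1\xi_1(t_0)+\kappa_2\xi_2(t_0),
\end{equation}
where $\gamma_2$ is the $S$-ray with direction $\theta_2$. Squaring shows that the angle $\alpha$ between $\theta_1$ and $\theta_2$ satisfies
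\begin{equation}\label{angle}
1-\cos\alpha=\frac{1-n^2}{2\kappa_1(1-\kappa_1)}>0 .
\end{equation}
Pick $s_2\in(0,t_0)$ with $\gamma_2(s_2)\notin\ol\Omega$. By \eqref{past} and \eqref{future}, $t_0$ is the only time in $J=[\max(s_1,s_2),s_0]$ at which all three rays meet.

\begin{lemma}\label{point}
For $\theta_0\in\Theta$ and unit vectors $b_1\perp\theta_1$, $b_2\perp\theta_2$, the number
\[
\rho^{-3/2}\,\cG(b_1\otimes\theta_1,\,b_2\otimes\theta_2,\,\theta_0\otimes\theta_0)\big|_{x=x_0}
\]
is the same for both media.
\end{lemma}
\begin{proof}
Apply Proposition \ref{two} to $\gamma_j$, with time $s_j$ and parameter $h/\kappa_j$. As $b(t_0)$ take $b_1,b_2,\theta_0$ for $j=1,2,0$. Let $u_1,u_2$ be the forward solutions, and let $u_0$ be the complex conjugate of the backward one. The integrands in \eqref{identity} vanish for $t\notin J$. For $t\in J$ write $\nabla u_j=Z_j+R_j$, where $|Z_j|\le Ce^{-|x-\gamma_j(t)|^2/(Ch)}$ and $R_j$ is bounded as in \eqref{error}.

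Expand the left side of \eqref{identity}. The term with three remainders is $O(h^{9/4})$ by the $L^3$ bound. The terms with two are $O(h^{5/2})$ by the $L^2$ bound. A term with one remainder is at most
\[
Ch^{5/4}\int_J\big\||Z_i||Z_j|\big\|_{L^2}\dd t\le Ch^2\int_Je^{-|\gamma_i(t)-\gamma_j(t)|^2/(Ch)}\dd t=o(h^2),\qquad i\ne j .
\]
Indeed, two of the rays have different velocities whenever they meet, so they meet at only finitely many times in $J$.

The remaining term has the phase $\Phi=\kappa_1\varphi_1+\kappa_2\varphi_2-\ol{\varphi_0}$. By \eqref{res} and $\kappa_1+\kappa_2=1$, both $\Phi$ and its differential vanish at $(t_0,x_0)$. The three rays meet only there, and $\dot\gamma_1(t_0)\ne\dot\gamma_2(t_0)$. Hence on $J\times\Omega$
\[
\Im\Phi\ge C^{-1}\sum_j|x-\gamma_j(t)|^2\ge C_1^{-1}\big(|t-t_0|^2+|x-x_0|^2\big).
\]
Substitute $(t,x)=(t_0,x_0)+h^{1/2}z$. By dominated convergence, $h^{-2}$ times the left side of \eqref{identity} tends to the number in the lemma multiplied by
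\[
c_S(x_0)^{-2}c_P(x_0)^{-1}\int_{\R^4}e^{\frac\ii2\Phi''(t_0,x_0)z\cdot z}\dd z .
\]
This Gaussian integral is nonzero, as $\Im\Phi''(t_0,x_0)>0$. The same computation applies to the right side of \eqref{identity}, with the same $\Phi$.
\end{proof}

\subsection{Determination of $\rho$, $\sA$ and $\sB$}
For $U_j=b_j\otimes\theta_j$, $j=1,2$, and $U_0=\theta_0\otimes\theta_0$, we have $\tr e_1=\tr e_2=0$, and \eqref{G} becomes
\begin{align*}
\cG={}&\lambda(b_1\cdot b_2)(\theta_1\cdot\theta_2)+2\sB\,e_1:e_2+2\sA\,(e_1\theta_0)\cdot(e_2\theta_0)\\
&+2\mu\big[(b_1\cdot b_2)(\theta_1\cdot\theta_0)(\theta_2\cdot\theta_0)+(b_2\cdot\theta_0)(\theta_2\cdot e_1\theta_0)+(b_1\cdot\theta_0)(\theta_1\cdot e_2\theta_0)\big].
\end{align*}
By \eqref{res} we can choose axes with $\theta_0=(1,0,0)$ and $\theta_j=(\cos\beta_j,\sin\beta_j,0)$, where $\beta_1-\beta_2=\alpha$. Since $\theta_0\ne\pm\theta_1$, both $\sin\beta_1$ and $\sin\beta_2$ are nonzero.

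First take $b_j=(-\sin\beta_j,\cos\beta_j,0)$. Then $e_j\theta_0=\frac12(-\sin2\beta_j,\cos2\beta_j,0)$ and $e_1:e_2=\frac12\cos2\alpha$. The bracket equals
\[
\cos\alpha\cos\beta_1\cos\beta_2+\tfrac12\sin\beta_2\sin(\beta_1+\alpha)+\tfrac12\sin\beta_1\sin(\beta_2-\alpha)=\cos^2\alpha-\tfrac12\sin^2\alpha,
\]
and so
\begin{equation}\label{SV}
\cG=(\lambda+\mu)\cos^2\alpha+\big(\mu+\sB+\tfrac12\sA\big)(2\cos^2\alpha-1).
\end{equation}
As $\theta_0$ varies in $\Theta$, the values of $\kappa_1$ cover an interval. By \eqref{angle}, $\cos^2\alpha$ takes more than one value. Lemma \ref{point} and \eqref{SV} therefore show that
\[
\rho^{-3/2}(\lambda+\mu)\qquad\text{and}\qquad\rho^{-3/2}\big(\mu+\sB+\tfrac12\sA\big)
\]
agree at $x_0$ for the two media. The first quantity is $\rho^{-1/2}(c_P^2-c_S^2)$, so $\rho=\wt\rho$ at $x_0$. Then $\lambda$, $\mu$ and $\sB+\frac12\sA$ agree there as well.

Next take $b_1=b_2=(0,0,1)$. Then
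\begin{align*}
\cG&=(\lambda+\sB)\cos\alpha+\big(2\mu+\tfrac12\sA\big)\cos\beta_1\cos\beta_2\\
&=\big(\lambda+2\mu+\sB+\tfrac12\sA\big)\cos\beta_1\cos\beta_2+(\lambda+\sB)\sin\beta_1\sin\beta_2 .
\end{align*}
Lemma \ref{point} now gives $\sB=\wt\sB$ at $x_0$, and hence $\sA=\wt\sA$ at $x_0$. As $x_0$ was arbitrary, $\lambda,\mu,\rho,\sA,\sB$ agree in $\ol\Omega$.

\subsection{Determination of $\sC$}
Now $\cL=\wt\cL$, so $\wt u_j=u_j$. With $q=\sC-\wt\sC$, identity \eqref{identity} reduces to
\begin{equation}\label{q}
\int_0^T\!\!\int_\Omega q\,(\nabla\cdot u_1)(\nabla\cdot u_2)(\nabla\cdot u_0)\dd x\dd t=0 .
\end{equation}
Fix $x_0\in\Omega$ and let $\psi,\ell,\sigma$ be as in Section \ref{fronts}; note that $\ell<t_0$. Let $\gamma$ be the $P$-ray that passes through $x_0$ at time $t_0$ and then runs outward along $\sigma$. It enters $\Omega$ at a time $t_->0$ and leaves at $t_+=t_0+\ell<T$. Extend $\sigma$ by $\sigma(r)=\gamma(t_+-r)$ for $0\le r\le t_+-t_-$.

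Apply Proposition \ref{two} twice to $\gamma$, with the same $\varphi$ and $b$. Let $u_2$ be the forward solution with $s$ just below $t_-$. Let $u_0$ be the conjugate of the backward solution with $s$ just above $t_+$. Their product vanishes except between these two times, and there \eqref{error} and $\|Z_h\|_{L^2}=O(h^{3/4})$ give
\[
(\nabla\cdot u_2)(\nabla\cdot u_0)=\rho(\gamma(t))^{-1}|b\cdot\xi|^2e^{-\Im M\,y\cdot y/h}+O_{L^1}(h^2).
\]
Keep $u_1$ fixed, divide \eqref{q} by $(\pi h)^{3/2}$, and let $h\to0$. With $r=t_+-t$ we get
\begin{equation}\label{ray}
\int_0^{t_+-t_-}f(r)\,(\nabla\cdot u_1)(t_+-r,\sigma(r))\dd r=0,\qquad f(r)=\frac{q(\gamma)\,|b\cdot\xi|^2}{\rho(\gamma)\sqrt{\det\Im M}}\bigg|_{t=t_+-r},
\end{equation}
for every forward solution $u_1$. Here $b\cdot\xi\ne0$, because $b$ is a nonzero multiple of $\xi$.

Let $0<\tau<\ell'<\ell$. We send in a front that collides with the beam at depth $\tau$:
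\[
u_1(t,x)=w_\delta(t-t_++2\tau,\,x),
\]
with $w_\delta$ from Proposition \ref{front}. This is a forward solution, since $t_+-2\tau>t_0-\ell>0$. In \eqref{ray}, $\nabla\cdot w_\delta$ is evaluated at $(2\tau-r,\sigma(r))$. For $r>\tau$ this point lies ahead of the front, because
\[
\psi(\sigma(r))\ge\min(r,\,2\ell-r)>2\tau-r .
\]
So only $r\le\tau$ contributes. There $(2\tau-r)+r<2\ell'$, and Proposition \ref{front} yields
\[
\Big|\int_0^\tau f(r)\,a(r)\,\eta_\delta(2\tau-2r)\dd r\Big|\le C\int_0^\tau|f(r)|\dd r .
\]
As $\delta\to0$, the left side tends to $\frac12|f(\tau)a(\tau)|$. Since $a$ has no zeros on $[0,\ell']$,
\[
|f(\tau)|\le C'\int_0^\tau|f(r)|\dd r,\qquad0<\tau<\ell',
\]
with $C'$ independent of $\tau$. By Gronwall's inequality $f=0$ on $[0,\ell']$, so $q(\sigma(\ell'))=0$. Letting $\ell'\to\ell$ gives $q(x_0)=0$. Thus $\sC=\wt\sC$ in $\ol\Omega$, and Theorem \ref{main} is proved.\qed

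\end{document}
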